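\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\minimize}{minimize}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_{\mathsf F}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\C{\mathbb C}\def\E{\mathbb E}\def\Prob{\mathbb P}
\def\II{\mathbb I}\def\JJ{\mathbb J}\def\KK{\mathbb K}\def\Ent{\mathbb A}
\def\cH{\mathcal H}\def\cS{\mathcal S}\def\cI{\mathcal I}
\def\PT{\mathcal P_T}\def\PP{\mathcal P_{T^\perp}}
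\def\tr{\mathsf T}\def\he{\mathsf H}\def\im{\mathrm i}
\def\Xn{\bo X^\natural}\def\Zn{\bo Z^\natural}\def\La{\bm\Lambda}
\def\eps{\varepsilon}

\begin{document}
\title{Optimal sampling complexity for matrix completion with\\ low rank Hankel structure in the Fourier domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $d\times n$ matrix whose Fourier transform has rows that generate Hankel matrices of rank $r$. Chen, Gao and Wei showed that a convex program recovers it from about $\mu_0dr\log^3(dn)$ random entries, where $\mu_0$ is an average incoherence parameter. We prove that about $\mu_0dr\log(dn)$ entries suffice, and that this order is optimal. The upper bound extends to multilevel Hankel matrices of every shape. We also show that, under a fixed nonuniform sampling density, about $dr\log(en/r)\log(dn)$ entries suffice with no incoherence assumption.
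\end{abstract}

\section{Introduction}
We are given the entries of a matrix $\Xn\in\C^{d\times n}$ on an index set $\Omega$, and we wish to compute the others. This is possible only if $\Xn$ has some structure, and the structure studied here is the one proposed by Chen, Gao and Wei \cite{cgw}. Let $\bo F$ be the unitary $d\times d$ DFT matrix, let $n_1+n_2=n+1$, and for $\bo x=(x_0,\dots,x_{n-1})$ put
\[
\cH(\bo x)=(x_{i+j})_{0\le i<n_1,\ 0\le j<n_2}.
\]
The assumption is that the $d$ Hankel matrices $\cH(\bo e_t^\tr\bo F\Xn)$ have a small rank $r$. It holds when each row of $\bo F\Xn$ is a sum of $r$ complex exponentials, as for a seismic record made of $r$ plane waves.

\subsection{Methodology}
The recovery method of \cite{cgw} is the convex program
\begin{equation}\label{eq:prog}
\minimize_{\bo X}\ \sum_{t=1}^d\nuc{\cH(\bo e_t^\tr\bo F\bo X)}\quad\text{subject to}\quad X_a=X^\natural_a\ \text{ for all }a\in\Omega .
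\end{equation}
We say that $\Xn$ is \emph{recovered} if it is the unique solution. Theorem 3.1 of \cite{cgw} gives recovery with high probability when each entry is observed with probability $p\gtrsim\mu_0r\log^3(dn)/n$. We keep the program and the hypothesis, and prove the following.
\begin{quote}\centering\em
The sampling probability required by \eqref{eq:prog} is of order $\mu_0r\log(dn)/n$.
\end{quote}

Two logarithms have to be removed. The first is the number of steps in the golfing scheme. For this one we use the symmetrized dual certificate that Yan et al.\ \cite{yan} recently introduced for ordinary matrix completion.

The second is specific to Hankel matrices. The first row of a Hankel matrix meets anti-diagonals of all lengths, so the variance of the sampling error receives a contribution from every dyadic range of lengths. We avoid this by changing the sampling operator. The part of a dual certificate that is orthogonal to the Hankel matrices is not restricted by $\Omega$, and we use this freedom to put the whole weight of a sample on the \emph{middle half} of its anti-diagonal. Each row and each column then meets only anti-diagonals of comparable length. This choice was suggested by Peller's description of trace class Hankel operators \cite{peller}, in which the dyadic scales contribute separately.

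\subsection{Related work}
\paragraph{Spectral compressed sensing}
For $d=1$, \eqref{eq:prog} is the EMaC program of Chen and Chi \cite{cc}, who proved recovery from $O(\mu_0r\log^4n)$ samples. To our knowledge the exponent $3$ of \cite{cgw} was the best known for this program, even for $d=1$. The exponent $2$ is known for wrap-around Hankel matrices, whose anti-diagonals have equal length \cite{ye}. It is also known for Gaussian measurements in place of entries, where incoherence is not needed \cite{cqxy}. Atomic norm minimization recovers a signal from $O(r\log r\log n)$ samples if the frequencies are separated and the signs are random \cite{tang}.

\paragraph{Low rank matrix completion}
Dual certificates for this problem go back to \cite{cr,ct}, and the golfing scheme is due to Gross \cite{gross}. Chen \cite{chen} obtained $\mu rn\log^2n$ samples by tracking row and column norms, as we also do, and Ding and Chen \cite{dc} obtained $\mu rn\log n\log(2\mu r)$. The optimal order $\mu rn\log n$ was reached by Hariri \cite{hariri} and by Yan et al.\ \cite{yan}. Those theorems concern independently sampled entries of the low rank matrix itself and do not apply to \eqref{eq:prog}. We take three things from \cite{yan}: the U-statistic form of the certificate, the regrouping of its $m$th term into $m$ independent groups, and the use of a moment of order about $\log(dn)/m$ for that term (a choice that goes back to \cite{ct}). Our estimate of these moments is different, and it allows unequal sampling probabilities.

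\paragraph{Nonuniform sampling}
Any low rank matrix can be completed from entries sampled according to its leverage scores \cite{cbsw}, but these scores depend on the unknown matrix. Our density in Theorem~\ref{thm:vd} does not. It is closer in spirit to variable density sampling \cite{kw}, and to the observation in \cite{gross} that a basis of small spectral norm is incoherent with every low rank matrix.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:outline} reduces the upper bound to two lemmas, which are proved in Sections~\ref{sec:inj} and~\ref{sec:mom}. The lower bounds are proved in Appendix~\ref{sec:lower}.

\section{Notation and Preliminaries}\label{sec:pre}
We write $\norm\cdot$, $\fro\cdot$ and $\nuc\cdot$ for the spectral, Frobenius and nuclear norms, $\ip{\bo X}{\bo Y}=\trace(\bo X\bo Y^\he)$, and $[d]=\{1,\dots,d\}$. Logarithms are natural.

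We treat multilevel Hankel matrices from the start. Fix a number of levels $D\ge1$ and positive integers $L_\sigma,K_\sigma$ for $\sigma\in[D]$, and put
\[
\II=\prod_{\sigma}\{0,\dots,L_\sigma-1\},\qquad \JJ=\prod_\sigma\{0,\dots,K_\sigma-1\},\qquad \KK=\II+\JJ .
\]
For $\bo x\in\C^\KK$ let $\cH(\bo x)=(x_{i+j})_{i\in\II,j\in\JJ}$. The entries of $\Xn$ are now indexed by $\Ent=[d]\times\KK$, their number is $N=|\Ent|$, and \eqref{eq:prog} keeps its meaning. The introduction describes the case $D=1$, $(L_1,K_1)=(n_1,n_2)$, $N=dn$.

A \emph{block matrix} is a matrix $\bo Y=\diag(\bo Y_1,\dots,\bo Y_d)$ with $\bo Y_t\in\C^{\II\times\JJ}$. It has at most $N$ rows and at most $N$ columns. The $k$th anti-diagonal is $A_k=\{(i,j)\in\II\times\JJ:i+j=k\}$, and its size is $w_k$. The numbers $\omega_{tl}=\sqrt d\,F_{tl}$ have modulus one. For $a=(l,k)\in\Ent$ put $w_a=w_k$ and
\[
\bo H_a=\diag(\omega_{tl}\bo 1_{A_k})_{t\in[d]},\qquad c_a(\bo Y)=\frac{\ip{\bo Y}{\bo H_a}}{dw_a},
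\]
where $\bo 1_A$ is the $0/1$ matrix with support $A$. The $\bo H_a$ are orthogonal, with $\norm{\bo H_a}=1$ and $\fro{\bo H_a}^2=dw_a$. In particular
\begin{equation}\label{eq:bessel}
\sum_adw_a|c_a(\bo Y)|^2\le\fro{\bo Y}^2 .
\end{equation}
The objective of \eqref{eq:prog} is the nuclear norm of $\bo Z(\bo X)=d^{-1/2}\sum_aX_a\bo H_a$, whose $t$th block is $\cH(\bo e_t^\tr\bo F\bo X)$.

Let $\Zn=\bo Z(\Xn)$, and let $\bo U_t\bm\Sigma_t\bo V_t^\he$ be the compact SVD of its $t$th block. Let $\bo E$, $\bo P$, $\bo Q$ be block diagonal with blocks $\bo U_t\bo V_t^\he$, $\bo U_t\bo U_t^\he$, $\bo V_t\bo V_t^\he$. On block matrices, the projection onto the tangent space $T$ and its complement are
\[
\PT\bo Y=\bo P\bo Y+(\bo I-\bo P)\bo Y\bo Q,\qquad\PP\bo Y=(\bo I-\bo P)\bo Y(\bo I-\bo Q).
\]
Note that
\begin{equation}\label{eq:PTF}
\fro{\PT\bo Y}^2\le\fro{\bo P\bo Y}^2+\fro{\bo Y\bo Q}^2 .
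\end{equation}

Next we define the \emph{core} $A_k^\circ\subset A_k$. If $D=1$, it is obtained by deleting $\lfloor w_k/4\rfloor$ positions from each end of $A_k$. In general $A_k$ is a product of one-level anti-diagonals, and $A_k^\circ$ is the product of their cores. Thus $\psi_k:=w_k/|A_k^\circ|\le\psi:=2^D$. For $a=(l,k)$ put
\[
\bo B_a=\psi_k\bo 1_{A_k^\circ},\qquad\bo J_a=\diag(\omega_{tl}\bo B_a)_{t\in[d]} .
\]
A \emph{line} is a row $i\in\II$ or a column $j\in\JJ$. We write $a\sim\nu$ if $A_k^\circ$ meets the line $\nu$.

\begin{lemma}\label{lem:J}
We have $c_a(\bo J_a)=1$, and $c_b(\bo J_a)=0$ for $b\neq a$. The matrices $\bo J_a\bo J_a^\he$ and $\bo J_a^\he\bo J_a$ are diagonal. In every block, their diagonal entry at the line $\nu$ is $\psi_k^2$ if $a\sim\nu$, and zero otherwise.
\end{lemma}
\begin{proof}
For $b=(l',k')$ we have $\ip{\bo J_a}{\bo H_b}=\psi_k|A_k^\circ\cap A_{k'}|\sum_t\omega_{tl}\overline{\omega_{tl'}}$, which is $dw_a$ if $b=a$ and zero otherwise. The rest holds because an anti-diagonal meets each line at most once.
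\end{proof}

We use three known inequalities. Here $h\ge1$ is an integer and the $\zeta_i$ are independent random signs.
\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(i)] (Bernstein \cite{tropp}) If $\bo X_i$ are independent centered Hermitian matrices of order at most $M$, with $\norm{\bo X_i}\le v$ and $\norm{\sum_i\E\bo X_i^2}\le v$, then $\Prob\{\norm{\sum_i\bo X_i}\ge1/2\}\le2Me^{-3/(28v)}$.
\item[(ii)] (Khintchine \cite{mackey}) For Hermitian $\bo A_i$, $\ \E\trace(\sum_i\zeta_i\bo A_i)^{2h}\le(2h-1)^h\trace(\sum_i\bo A_i^2)^h$.
\item[(iii)] (Bonami \cite[Chapter 9]{od}) If $f$ is a polynomial of degree at most $m$ in the $\zeta_i$ with values in a Euclidean space, then $\E\norm f_2^{2h}\le(2h-1)^{mh}(\E\norm f_2^2)^h$.
\end{enumerate}
\end{lemma}
\noindent Part (iii) is usually stated for real $f$. The form above follows from the triangle inequality in $L^h$, applied to the sum of the squared real coordinates.

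\section{Main results}\label{sec:main}
\subsection{Exact recovery guarantee}
\begin{definition}
We say that $\Xn$ has \emph{parameters} $(r,\beta)$ if $\rank\Zn\le dr$ and
\begin{equation}\label{eq:inc}
\max_{i\in\II}\frac1d\sum_{t=1}^d\norm{\bo e_i^\tr\bo U_t}_2^2\le\beta,\qquad\max_{j\in\JJ}\frac1d\sum_{t=1}^d\norm{\bo e_j^\tr\bo V_t}_2^2\le\beta .
\end{equation}
\end{definition}
For $D=1$ and $\beta=\mu_0r/n$, \eqref{eq:inc} is the average case incoherence property of \cite{cgw}. The blocks may have different ranks. Every matrix satisfies \eqref{eq:inc} with $\beta=1$. In all the statements $\Xn$ is fixed, the entries are observed independently, $0<\eps<1$, and $C,c$ are positive absolute constants.

\begin{theorem}\label{thm:main}
Let $D=1$ and let $\Xn$ have parameters $(r,\mu_0r/n)$. If each entry is observed with probability
\[
p\ge C\,\frac{\mu_0r}{n}\log\frac{2dn}{\eps},
\]
then $\Xn$ is recovered with probability at least $1-\eps$.
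\end{theorem}

The entries on long anti-diagonals can be sampled less often than this.

\begin{theorem}\label{thm:vd}
Let $D=1$, $n_1=n_2$, $\mu_0\ge1$, and let $\Xn$ have parameters $(r,\mu_0r/n)$. Observe the entry $(l,k)$ with probability
\[
p_{l,k}=\min\Big\{1,\ C\min\Big(\frac{\mu_0r}n,\frac r{w_k}\Big)\log\frac{2dn}\eps\Big\}.
\]
Then $\Xn$ is recovered with probability at least $1-\eps$, and $\E|\Omega|\le2C\,dr\log(e\mu_0)\log(2dn/\eps)$. In particular, the choice $\mu_0=n/r$ applies to every $\Xn$ with $\rank\Zn\le dr$, where $r\le n$, with no incoherence assumption.
\end{theorem}
The bound on $\E|\Omega|$ holds because each value of $w_k$ occurs at most twice and $\int_0^n\min(\mu_0r/n,r/w)\,dw=r\log(e\mu_0)$.

\subsection{Extension to higher dimension}
Both recovery statements are special cases of the next theorem.
\begin{theorem}\label{thm:gen}
Let $D$, $L_\sigma$, $K_\sigma$ be arbitrary and let $\Xn$ have parameters $(r,\beta)$. Put $\beta_a=\min(\beta,r/w_a)$. If each entry $a\in\Ent$ is observed with probability
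\[
p_a\ge\min\Big\{1,\ C_D\,\beta_a\log\frac{2N}\eps\Big\},\qquad C_D=36000\cdot128^D,
\]
then $\Xn$ is recovered with probability at least $1-\eps$.
\end{theorem}
\begin{remark}
For an $n\times s\times d$ array and $D=2$, the condition $p\gtrsim\mu_0r\log(dns)/(ns)$ is therefore enough. Theorem 3.2 of \cite{cgw} has the fourth power of the logarithm. If $(L_1,K_1)=(n,1)$ and $(L_2,K_2)=(1,s)$, then $\cH$ is the identity on $n\times s$ matrices. So Theorem~\ref{thm:gen} also covers tensor completion via the t-SVD \cite{za}, and for $d=1$ it contains the rate of \cite{hariri,yan}. We have not optimized $C_D$.
\end{remark}

\subsection{Lower bounds}
\begin{theorem}\label{thm:lower}
Let $D=1$ and $n_1=n_2$. Let $r\ge1$ be an integer, $\mu_0\ge5$, $\beta=\mu_0r/n\le1/10$ and $\eps\le1/4$. Suppose each entry is observed with probability $p\le1/2$ and that one of the following holds:
\[
\text{(a) }\ p\le c\beta\log\frac1\eps;\qquad\text{(b) }\ r\ge2\text{ and }p\le c\beta\log\frac1\beta;\qquad\text{(c) }\ p\le c\,\frac rn\log(dr).
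\]
Then there is a matrix $\Xn$ with parameters $(r,\beta)$, all of whose blocks have rank at most $r$, that fails to be recovered with probability at least $\eps$.
\end{theorem}
\begin{remark}
High probability in \cite{cgw} means that $\eps$ is a negative power of $dn$. For such $\eps$, part (a) shows that Theorem~\ref{thm:main} is sharp up to a constant for all $d,n,r,\mu_0$ in the stated range. For bounded $\mu_0$ and $r\ge2$, the three parts add up to the order $(r/n)\log(dn/\eps)$. In that case Theorem~\ref{thm:main} is sharp for every $\eps\le1/4$, so the logarithm is needed even for a constant probability of success. For unbounded $\mu_0$ or $r=1$, with $\eps$ not polynomially small, we do not claim that the bounds match. Part (c) holds for every recovery method, while (a) and (b) concern \eqref{eq:prog}.
\end{remark}

\section{Proof outline of Theorem~\ref{thm:gen}}\label{sec:outline}
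The case $\Xn=\bo0$ is trivial. Otherwise $r\ge1/d$, and summing \eqref{eq:inc} over $i$ gives $\beta\ge1/(d|\II|)$. Hence $\beta_a\ge1/N$ and $p_a\ge1/N$. Put
\[
\kappa=6000\cdot128^D,\qquad m_0=\lceil2\log(4N/\eps)\rceil,\qquad\Ent_0=\{a:p_a<1\}.
\]
Since $m_0\le6\log(2N/\eps)$, we have
\begin{equation}\label{eq:p}
p_a\ge\kappa m_0\beta_a\qquad(a\in\Ent_0).
\end{equation}

\subsection{Sufficient conditions for the dual certificate}
The differences $\bo Z(\bo X)-\Zn$ with $\bo X$ feasible form the space $\mathcal N=\operatorname{span}\{\bo H_a:a\notin\Omega\}$. The following criterion is of the usual kind \cite{gross,cc,cgw}.
\begin{lemma}\label{lem:dual}
Suppose that
\begin{equation}\label{eq:inj}
\fro{\PT\bo W}\le\sqrt{2N}\,\fro{\PP\bo W}\qquad\text{for all }\bo W\in\mathcal N,
\end{equation}
and that some block matrix $\La$ satisfies
\begin{equation}\label{eq:cert}
c_a(\La)=0\ \text{ for }a\notin\Omega,\qquad\fro{\bo E-\PT\La}\le\frac1{4\sqrt N},\qquad\norm{\PP\La}\le\frac13 .
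\end{equation}
Then $\Xn$ is recovered.
\end{lemma}
\begin{proof}
Let $\bo0\ne\bo W\in\mathcal N$. Then $\PP\bo W\neq\bo0$ by \eqref{eq:inj}, and $\ip\La{\bo W}=0$. Every $\bo E+\bo S$ with $\bo S\in T^\perp$ and $\norm{\bo S}\le1$ is a subgradient of the nuclear norm at $\Zn$. Therefore
\begin{align*}
\nuc{\Zn+\bo W}-\nuc\Zn&\ge\nuc{\PP\bo W}+\operatorname{Re}\ip{\bo E-\La}{\bo W}\\
&\ge\nuc{\PP\bo W}-\fro{\bo E-\PT\La}\fro{\PT\bo W}-\norm{\PP\La}\nuc{\PP\bo W}\\
&\ge\Big(1-\frac{\sqrt2}4-\frac13\Big)\nuc{\PP\bo W}>0.\qedhere
\end{align*}
\end{proof}

\subsection{Constructing the dual certificate}
Let $q_a=\kappa\beta_a$. Take independent Bernoulli variables $\delta_{s,a}$ with mean $q_a$, for $s\in[m_0]$ and $a\in\Ent_0$. We call $s$ a \emph{batch}. By \eqref{eq:p}, the probability that $\delta_{s,a}=1$ for some $s$ is at most $p_a$. So we may couple these variables with $\Omega$ in such a way that $\delta_{s,a}=1$ implies $a\in\Omega$. Also $\Ent\setminus\Ent_0\subset\Omega$. Define
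\[
\Delta_s\bo Y=\sum_{a\in\Ent_0}\Big(\frac{\delta_{s,a}}{q_a}-1\Big)c_a(\bo Y)\,\bo J_a .
\]
The operator used in \cite{cc,cgw} has $\bo H_a$ in place of $\bo J_a$. Ours is not self-adjoint, but by Lemma~\ref{lem:J} it still satisfies
\begin{equation}\label{eq:supp}
c_a(\bo Y+\Delta_s\bo Y)=\delta_{s,a}c_a(\bo Y)/q_a=0\qquad(a\notin\Omega).
\end{equation}

For a permutation $\pi$ of $[m_0]$, run the golfing scheme in the order $\pi$:
\[
\bo Y_m^\pi=\Delta_{\pi(m)}\PT\Delta_{\pi(m-1)}\cdots\PT\Delta_{\pi(1)}\bo E,\qquad\bo E^\pi_0=\bo E,\qquad\bo E_m^\pi=(-1)^m\PT\bo Y_m^\pi,
\]
\[
\La^\pi=\sum_{m=1}^{m_0}(\cI+\Delta_{\pi(m)})\bo E^\pi_{m-1}.
\]
Let $\La$ and $\overline{\bo Y}_m$ be the averages of $\La^\pi$ and $\bo Y_m^\pi$ over all $\pi$. This averaging gives the analogue of the certificate in \cite{yan}. By \eqref{eq:supp}, $\La$ satisfies the first condition in \eqref{eq:cert}. We have $\Delta_{\pi(m)}\bo E_{m-1}^\pi=(-1)^{m-1}\bo Y_m^\pi$, so the projection onto $T$ of the $m$th term of $\La^\pi$ is $\bo E^\pi_{m-1}-\bo E_m^\pi$. Summing and averaging gives
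\begin{equation}\label{eq:tele}
\bo E-\PT\La=(-1)^{m_0}\PT\overline{\bo Y}_{m_0},\qquad\PP\La=\sum_{m=1}^{m_0}(-1)^{m-1}\PP\overline{\bo Y}_m .
\end{equation}

\subsection{Validating the dual certificate and completing the proof}
We need two lemmas.
\begin{lemma}\label{lem:inj}
Condition \eqref{eq:inj} holds with probability at least $1-\eps/2$.
\end{lemma}
\begin{lemma}\label{lem:mom}
Let $S_1,\dots,S_m\subset[m_0]$ be disjoint sets of size $h\ge1$, and put $\Delta_S=h^{-1}\sum_{s\in S}\Delta_s$. Then
\[
\E\norm{\Delta_{S_m}\PT\Delta_{S_{m-1}}\cdots\PT\Delta_{S_1}\bo E}^{2h}\le2N\cdot125^{-mh}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Fix $m\le m_0$ and let $h=\lfloor m_0/m\rfloor$, so that $mh\ge m_0/2$. Choose disjoint sets $S_1,\dots,S_m$ of size $h$ uniformly at random, and then one element uniformly from each set. The result is a uniform $m$-tuple of distinct batches. By multilinearity, $\overline{\bo Y}_m$ is therefore the average over $(S_1,\dots,S_m)$ of the matrix in Lemma~\ref{lem:mom}. Jensen's and Markov's inequalities give
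\[
\Prob\{\norm{\overline{\bo Y}_m}>4^{-m}\}\le2N(16/125)^{mh}\le2Ne^{-2mh}\le2Ne^{-m_0}.
\]
Since $2Nm_0e^{-m_0}\le2Ne^{-m_0/2}\le\eps/2$, with probability at least $1-\eps/2$ we have $\norm{\overline{\bo Y}_m}\le4^{-m}$ for all $m\le m_0$. On this event, \eqref{eq:tele} gives
\[
\norm{\PP\La}\le\sum_{m\ge1}4^{-m}=\frac13,\qquad\fro{\bo E-\PT\La}\le\sqrt N\,4^{-m_0}\le\frac{\sqrt N}{(4N)^2}\le\frac1{4\sqrt N}.
\]
Lemmas~\ref{lem:dual} and~\ref{lem:inj} finish the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:inj}}\label{sec:inj}
The matrices $\bo G_a=\bo H_a/\sqrt{dw_a}$ are orthonormal. For $a=(l,k)$,
\[
\fro{\bo P\bo G_a}^2=\frac1{dw_k}\sum_t\sum_{(i,j)\in A_k}\norm{\bo e_i^\tr\bo U_t}_2^2\le\min(\beta,r/w_k)=\beta_a,
\]
and the same bound holds for $\fro{\bo G_a\bo Q}^2$. By \eqref{eq:PTF}, $\fro{\PT\bo G_a}^2\le2\beta_a$. Let $\chi_a$ be the indicator of $a\in\Omega$, and define
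\[
\cS=\cI+\sum_{a\in\Ent_0}\Big(\frac{\chi_a}{p_a}-1\Big)\ip{\,\cdot\,}{\bo G_a}\bo G_a .
\]
This operator is positive semidefinite, has norm at most $\max_a1/p_a\le N$, and vanishes on $\mathcal N$.

The operator $\PT(\cS-\cI)\PT$ is a sum of independent centered Hermitian terms on a space of dimension at most $N^2$. By \eqref{eq:p}, each term has norm at most $2\beta_a/p_a\le v:=2/(\kappa m_0)$. The sum of their expected squares is bounded by $v\sum_a\ip{\,\cdot\,}{\PT\bo G_a}\PT\bo G_a\preceq v\cI$. By Lemma~\ref{lem:tools}(i), $\norm{\PT(\cS-\cI)\PT}\le1/2$ except with probability $2N^2e^{-3\kappa m_0/56}\le2N^2e^{-m_0}\le\eps/2$. When this bound holds, every $\bo W\in\mathcal N$ satisfies
\[
\tfrac12\fro{\PT\bo W}^2\le\fro{\cS^{1/2}\PT\bo W}^2=\fro{\cS^{1/2}\PP\bo W}^2\le N\fro{\PP\bo W}^2.\tag*{$\square$}
\]

\section{Proof of Lemma~\ref{lem:mom}}\label{sec:mom}
\subsection{The anti-diagonals whose cores meet a line}
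For a block matrix $\bo Y$, a row $i$ and a column $j$, put
\[
\varrho_i(\bo Y)=\frac1d\sum_t\norm{\bo e_i^\tr\bo Y_t}_2^2,\qquad\varrho_j(\bo Y)=\frac1d\sum_t\norm{\bo Y_t\bo e_j}_2^2 .
\]
The next lemma is the reason for using cores. Its constant does not depend on the size of the matrix.

\begin{lemma}\label{lem:geo}
For each line $\nu$ there is a nonempty set of lines $R_\nu$ such that every block matrix $\bo Y$ satisfies
\[
\sum_{a\sim\nu}|c_a(\bo Y)|^2\le\frac{8^D}{|R_\nu|}\sum_{\nu'\in R_\nu}\varrho_{\nu'}(\bo Y).
\]
\end{lemma}
\begin{proof}
By symmetry we may take $\nu$ to be a row $i$. Suppose first that $D=1$. Write $L=L_1$, $K=K_1$, and let $v_i=\min(i+1,L-i,K)$. If $A_k^\circ$ meets row $i$, we claim that
\[
v_i\le w_k\le4v_i .
\]
The rows met by $A_k$ form the interval $[\max(0,k-K+1),\min(k,L-1)]$, which has $w_k$ elements and contains $i$. This interval contains $0$, or contains $L-1$, or has $K$ elements. In each case $w_k\ge v_i$. Since $i$ is a row of the core, the interval has at least $\lfloor w_k/4\rfloor$ elements on each side of $i$. Hence $\min(i+1,L-i)>w_k/4$. Together with $w_k\le K$ this proves the claim. It follows that $A_k$ lies in the rows $R_i=\{i'\in\II:|i'-i|<4v_i\}$, and $|R_i|\le8v_i$.

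For general $D$, let $v_i$ and $R_i$ be the products of these quantities over the levels. Then $|R_i|\le8^Dv_i$, and $a=(l,k)\sim i$ implies $w_a\ge v_i$ and $A_k\subset R_i\times\JJ$. Apply \eqref{eq:bessel} to $\bo Y$ with the rows outside $R_i$ replaced by zero in every block. This gives $dv_i\sum_{a\sim i}|c_a(\bo Y)|^2\le d\sum_{i'\in R_i}\varrho_{i'}(\bo Y)$.
\end{proof}

\subsection{A deterministic estimate for one step}
For nonnegative vectors $\bo x,\bo y$ indexed by $\Ent$, define
\[
\Gamma(\bo x)=\max_\nu\sum_{a\sim\nu}x_a,\qquad\tn{\bo y}=\max\Big\{\max_a\frac{y_a}{\beta_a^2},\ \max_\nu\sum_{a\sim\nu}\frac{y_a}{\beta_a}\Big\}.
\]
Define a vector $\bo y^0$ and a nonnegative matrix $\bo M$ by
\[
y^0_a=|c_a(\bo E)|^2,\qquad(\bo M\bo x)_b=\sum_a|c_b(\PT\bo J_a)|^2x_a .
\]
\begin{lemma}\label{lem:ker}
Let $C_*=3\cdot32^D$. Then $\tn{\bo y^0}\le C_*$, and $\tn{\bo M\bo x}\le C_*\Gamma(\bo x)$ for all $\bo x\ge0$.
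\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(\bo x)$. We prove two sets of estimates:
\begin{align}
y_b^0&\le\beta^2,&\Gamma(\bo y^0)&\le8^D\beta,&(\bo M\bo x)_b&\le9\psi^2\beta^2\Gamma,&\Gamma(\bo M\bo x)&\le2\cdot8^D\psi^2\beta\Gamma;\label{eq:A}\\
y^0_b&\le\frac{r^2}{w_b^2},&\sum_bw_by_b^0&\le r,&(\bo M\bo x)_b&\le4\psi^2\frac{r^2}{w_b^2}\Gamma,&\sum_bw_b(\bo M\bo x)_b&\le2\psi^2r\Gamma.\label{eq:B}
\end{align}
They imply the lemma, because $1/\beta_b=\max(1/\beta,w_b/r)\le1/\beta+w_b/r$ and $\psi^2=4^D$. By Lemma~\ref{lem:J}, for all vectors $\bo u,\bo v$ of the appropriate size,
\begin{equation}\label{eq:frame}
\sum_ax_a\norm{\bo u^\he\bo J_a}_2^2\le\psi^2\Gamma\norm{\bo u}_2^2,\qquad\sum_ax_a\norm{\bo J_a\bo v}_2^2\le\psi^2\Gamma\norm{\bo v}_2^2 ,
\end{equation}
and the same holds with $\bo B_a$ in place of $\bo J_a$.

\paragraph{Proof of \eqref{eq:A}}
For $b=(l,k)$, the definition of $c_b$ and convexity give
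\begin{equation}\label{eq:entry}
|c_b(\bo Y)|^2\le\frac1{w_k}\sum_{(i,j)\in A_k}\Big(\frac1d\sum_t|(\bo Y_t)_{ij}|\Big)^2 .
\end{equation}
Since $|(\bo E_t)_{ij}|\le\norm{\bo e_i^\tr\bo U_t}_2\norm{\bo e_j^\tr\bo V_t}_2$, the first estimate follows from \eqref{eq:inc} and Cauchy--Schwarz. The second follows from Lemma~\ref{lem:geo}, because $\varrho_\nu(\bo E)\le\beta$ for every line.

The $t$th block of $\PT\bo J_a$ is a unimodular multiple of $\bo P_t\bo B_a+\bo B_a\bo Q_t-\bo P_t\bo B_a\bo Q_t$. The vector $\bo B_a\bo e_j$ is zero unless $a\sim j$, and then it is $\bo e_{i'}$ times a factor at most $\psi$, for some row $i'$. Also $d^{-1}\sum_t|(\bo P_t)_{ii'}|\le\beta$ by Cauchy--Schwarz. The same remarks apply to $\bo e_i^\tr\bo B_a$ and $\bo Q_t$. Hence
\begin{gather*}
\frac1d\sum_t|(\bo P_t\bo B_a)_{ij}|\le\psi\beta\,1_{\{a\sim j\}},\qquad\frac1d\sum_t|(\bo B_a\bo Q_t)_{ij}|\le\psi\beta\,1_{\{a\sim i\}},\\
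\Big(\frac1d\sum_t|(\bo P_t\bo B_a\bo Q_t)_{ij}|\Big)^2\le\frac\beta d\sum_t\norm{\bo e_i^\tr\bo P_t\bo B_a}_2^2 .
\end{gather*}
By \eqref{eq:frame} and \eqref{eq:inc},
\begin{equation}\label{eq:row}
\sum_ax_a\,\frac1d\sum_t\norm{\bo e_i^\tr\bo P_t\bo B_a}_2^2\le\psi^2\beta\Gamma .
\end{equation}
So the square of each of the three averages, summed against $x_a$, is at most $\psi^2\beta^2\Gamma$. With \eqref{eq:entry} this proves the third estimate.

For the fourth, write the block as $\bo P_t\bo B_a(\bo I-\bo Q_t)+\bo B_a\bo Q_t$. The $i$th rows of these two terms are orthogonal, so
\[
\varrho_i(\PT\bo J_a)\le\frac1d\sum_t\norm{\bo e_i^\tr\bo P_t\bo B_a}_2^2+\psi^2\beta\,1_{\{a\sim i\}} .
\]
By \eqref{eq:row}, $\sum_ax_a\varrho_i(\PT\bo J_a)\le2\psi^2\beta\Gamma$, and the same holds for columns. Now apply Lemma~\ref{lem:geo} to each $\PT\bo J_a$ and sum against $x_a$.

\paragraph{Proof of \eqref{eq:B}}
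We have $\nuc{\bo E}=\fro{\bo E}^2\le dr$ and $\norm{\bo H_b}=1$. This gives the first estimate and, by \eqref{eq:bessel}, the second. Expanding any $\bo Y$ in its SVD and using the triangle inequality and \eqref{eq:frame}, we get
\[
\sum_ax_a|\ip{\bo J_a}{\bo Y}|^2\le\psi^2\Gamma\nuc{\bo Y}^2 .
\]
Take $\bo Y=\PT\bo H_b$. Its nuclear norm is at most $\rank\bo P+\rank\bo Q\le2dr$, and the third estimate follows. Finally, by \eqref{eq:bessel}, \eqref{eq:PTF} and \eqref{eq:frame},
\[
\sum_bw_b(\bo M\bo x)_b\le\frac1d\sum_ax_a\big(\fro{\bo P\bo J_a}^2+\fro{\bo J_a\bo Q}^2\big)\le2\psi^2r\Gamma.\qedhere
\]
\end{proof}

\subsection{The moment estimate}
A \emph{path} is a sequence $\gamma=(\gamma_1,\dots,\gamma_m)$ with $\gamma_u=(s_u,a_u)\in S_u\times\Ent_0$. Put
\[
\theta(\gamma)=c_{a_1}(\bo E)\prod_{u=2}^mc_{a_u}(\PT\bo J_{a_{u-1}})\prod_{u=1}^m\frac1{q_{a_u}} .
\]
The matrix in Lemma~\ref{lem:mom} is
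\[
\bo Y=h^{-m}\sum_\gamma\theta(\gamma)\prod_u(\delta_{\gamma_u}-q_{a_u})\,\bo J_{a_m}.
\]

\paragraph{Reduction to a nonnegative polynomial}
For independent random vectors $\bo X_i$ in a normed space, comparison with an independent copy gives $\E\norm{\sum_i(\bo X_i-\E\bo X_i)}^{2h}\le2^{2h}\E\norm{\sum_i\zeta_i\bo X_i}^{2h}$. The sets $S_u$ are disjoint, so we may apply this to one layer $u$ at a time, conditionally on the other layers. We obtain
\begin{equation}\label{eq:sym}
\E\norm{\bo Y}^{2h}\le(2/h)^{2mh}\,\E\norm{\bo Y'}^{2h},\qquad\bo Y'=\sum_\gamma\theta(\gamma)\prod_u\zeta_{\gamma_u}\delta_{\gamma_u}\,\bo J_{a_m}.
\end{equation}
Condition on all the $\delta$'s and write $\bo Y'=\sum_{(s,a)\in S_m\times\Ent_0}\zeta_{s,a}z_{s,a}\bo J_a$. Each $z_{s,a}$ is a polynomial of degree at most $m-1$ in the signs of the first $m-1$ layers. Let $V_\nu=\sum_{s\in S_m}\sum_{a\in\Ent_0,\,a\sim\nu}|z_{s,a}|^2$.

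Apply Lemma~\ref{lem:tools}(ii) in the signs of the last layer to the Hermitian dilation $\left(\begin{smallmatrix}\bo0&\bo Y'\\\bo Y'^\he&\bo0\end{smallmatrix}\right)$. By Lemma~\ref{lem:J}, the sum of the squared coefficients is diagonal, and its entry at the line $\nu$ of each block is at most $\psi^2V_\nu$. Then apply Lemma~\ref{lem:tools}(iii) to $V_\nu$ in the remaining signs. The two steps give
\begin{equation}\label{eq:khin}
\E_\zeta\norm{\bo Y'}^{2h}\le(2h)^h\psi^{2h}d\sum_\nu\E_\zeta V_\nu^h\le(2h)^{mh}\psi^{2h}d\sum_\nu W_\nu^h,
\end{equation}
where, since distinct paths carry distinct products of signs,
\[
W_\nu=\E_\zeta V_\nu=\sum_{\gamma:\,a_m\sim\nu}|\theta(\gamma)|^2\prod_u\delta_{\gamma_u}.
\]

\paragraph{Summing over paths}
We claim that
\begin{equation}\label{eq:W}
\E W_\nu^h\le(2C_*h/\kappa)^{mh}.
\end{equation}
We expand the power and add one path at a time, as is usual for polynomials with nonnegative coefficients (compare \cite{kv}). For paths $\gamma^1,\dots,\gamma^h$, the expectation $\E\prod_{i,u}\delta_{\gamma^i_u}$ is a product with one factor for each pair $(i,u)$. The factor is $1$ if $\gamma_u^i\in\{\gamma_u^1,\dots,\gamma_u^{i-1}\}$, and it is $q_a$ otherwise, where $\gamma^i_u=(s,a)$.

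Fix $\gamma^1,\dots,\gamma^{i-1}$, and let $n_u(a)$ be the number of these paths that have the entry $a$ in layer $u$. Thus $\sum_an_u(a)\le h$. We sum the factors of $\gamma^i$, multiplied by $|\theta(\gamma^i)|^2$, over all choices of $\gamma^i$. The sum over its batch $s_u$, together with the term $q_{a_u}^{-2}$ in $|\theta|^2$, contributes at most $g_u(a_u)$, where
\[
g_u(a)=\frac h{q_a}+\frac{n_u(a)}{q_a^2}.
\]
Let $\bo D_u$ be the diagonal matrix with entries $g_u(a)$, $a\in\Ent$. The whole sum over $\gamma^i$ is then at most
\begin{equation}\label{eq:chain}
\Gamma(\bo D_m\bo M\bo D_{m-1}\cdots\bo M\bo D_1\bo y^0).
\end{equation}
Since $q_a=\kappa\beta_a$, every $\bo y\ge0$ satisfies
\[
\Gamma(\bo D_u\bo y)\le\frac h\kappa\max_{\nu'}\sum_{a\sim\nu'}\frac{y_a}{\beta_a}+\frac h{\kappa^2}\max_a\frac{y_a}{\beta_a^2}\le\frac{2h}\kappa\tn{\bo y}.
\]
Alternating this inequality with Lemma~\ref{lem:ker} bounds \eqref{eq:chain} by $(2C_*h/\kappa)^m$, whatever the earlier paths are. Summing over $\gamma^h,\gamma^{h-1},\dots,\gamma^1$ in turn proves \eqref{eq:W}.

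\paragraph{Conclusion}
There are at most $2N/d$ lines. By \eqref{eq:sym}, \eqref{eq:khin} and \eqref{eq:W},
\[
\E\norm{\bo Y}^{2h}\le2N\psi^{2h}\Big(\frac4{h^2}\cdot2h\cdot\frac{2C_*h}\kappa\Big)^{mh}\le2N\Big(\frac{48\cdot128^D}\kappa\Big)^{mh}=2N\cdot125^{-mh}.\tag*{$\square$}
\]

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Parts (a) and (b) use a damped Dirac comb, and (b) adds a classical Riesz product \cite{rudin}. Part (c) is the coupon collector argument of \cite{crt,ct}. We use throughout that $1-p\ge e^{-2p}$ for $p\le1/2$.

\subsection{A family of damped signals}
Let $\ell=\lceil2/\beta\rceil$. Then $20\le\ell\le2.1/\beta$ and $r\ell\le2.1n/\mu_0\le n_1$. We use two sequences $y$ of period $g\le r$, specified by their values on $\{0,\dots,g-1\}$:
\begin{itemize}
\item[(I)] $g=r$, $y_0=1$, and all other values are zero. Put $b=1$.
\item[(II)] $g=2R$ with $R=\lfloor r/2\rfloor\ge1$, $y_0=1$, $y_R=\im$, and all other values are zero. Put $b=\sqrt2$.
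\end{itemize}
In both cases $|\sum_{k<g}y_ke^{-2\pi\im jk/g}|=b$ for every $j$. So the matrix $(y_{\alpha+\alpha'})_{0\le\alpha,\alpha'<g}$ is $b$ times a unitary matrix. Also $y=\hat\lambda$ for a measure $\lambda$ on the circle with total variation $\norm\lambda=b$, where $\hat\lambda_k=\int e^{\im k\theta}d\lambda(\theta)$.

Define $\rho\in(0,1)$ by $\rho^{2g}=1-1/\ell$. Let $\bo u=(\rho^i)_{0\le i<n_1}$, and for a sequence $z$ put
\[
\norm z_\rho=\nuc{\cH((\rho^kz_k)_{0\le k<n})}\big/\norm{\bo u}_2^2 .
\]
Then $\norm1_\rho=1$. Let $f^\tau_k=\max(1-k/\tau,0)$. For a positive integer $\tau$, these are the coefficients of the probability measure $\Phi_\tau(\theta)\,d\theta/2\pi$, where $\Phi_\tau(\theta)=\sum_{|k|<\tau}(1-|k|/\tau)e^{\im k\theta}$ is the Fej\'er kernel. Let $\Xn$ have first row $(\rho^ky_k)_{0\le k<n}$ and all other rows zero. Products of sequences are taken termwise.

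\begin{lemma}\label{lem:damp}
\begin{enumerate}
\item[(i)] $\Xn$ has parameters $(r,\beta)$, and its blocks have rank $g$. Moreover $\norm y_\rho\ge0.9\,b$ and $\norm{\bo u}_2^2\ge0.45\,g\ell$.
\item[(ii)] $\norm{\hat\lambda z}_\rho\le\norm\lambda\norm z_\rho$ for every measure $\lambda$ and every sequence $z$.
\item[(iii)] $\norm{1-f^{\tau}}_\rho\le0.1$ for $\tau=800g\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\bo u_\alpha$ be the restriction of $\bo u$ to the indices $i\equiv\alpha\pmod g$. Each block of $\Zn$ is a nonzero multiple of
\[
\cH((\rho^ky_k)_k)=\sum_{\alpha,\alpha'}y_{\alpha+\alpha'}\bo u_\alpha\bo u_{\alpha'}^\tr .
\]
Its row and column spaces are spanned by the $\bo u_\alpha$, which have disjoint supports. Each residue class contains at least $\ell$ indices, so $\norm{\bo u_\alpha}_2^2\ge\rho^{2\alpha}\sum_{j<\ell}(1-1/\ell)^j\ge\rho^{2\alpha}\ell/2$. Hence \eqref{eq:inc} holds with $2/\ell\le\beta$.

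Comparing terms gives $\norm{\bo u_0}_2^2-1\le\norm{\bo u_\alpha}_2^2\le\norm{\bo u_0}_2^2$, and $\norm{\bo u_0}_2^2\ge\ell/2\ge10$. Thus $\norm{\bo u_\alpha}_2^2\ge0.9\norm{\bo u_0}_2^2\ge0.9\norm{\bo u}_2^2/g$. This gives the bound on $\norm{\bo u}_2^2$. It also shows that each of the $g$ nonzero singular values of the displayed matrix is at least $0.9\,b\norm{\bo u}_2^2/g$.

(ii) Multiplying $z_k$ by $e^{\im k\theta}$ multiplies the Hankel matrix on both sides by diagonal unitary matrices. Now integrate against $\lambda$.

(iii) Let $\bo v_\theta=(\rho^ie^{\im i\theta})_{0\le i<n_1}$. The Hankel matrix in question is the average of $\bo u\bo u^\tr-\bo v_\theta\bo v_\theta^\tr$ against $\Phi_\tau$, and $\nuc{\bo u\bo u^\tr-\bo v_\theta\bo v_\theta^\tr}\le2\norm{\bo u}_2\norm{\bo u-\bo v_\theta}_2$. The average of $\norm{\bo u-\bo v_\theta}_2^2$ is
\[
2\sum_{i<n_1}\rho^{2i}(1-f_i^\tau)\le\frac2\tau\sum_{i<n_1}i\rho^{2i}\le\frac{2\norm{\bo u}_2^2}{\tau(1-\rho^2)}\le\frac{2g\ell}\tau\norm{\bo u}_2^2 .
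\]
Here we used that truncation lowers the mean of a geometric distribution, and that $1/\ell=1-\rho^{2g}\le g(1-\rho^2)$. By Cauchy--Schwarz, $\norm{1-f^\tau}_\rho\le2\sqrt{2g\ell/\tau}=0.1$.
\end{proof}

From now on $f=f^{800g\ell}$. The matrix with first row $(\rho^kz_k)_k$ and all other rows zero has objective value $\sqrt d\,\norm{\bo u}_2^2\norm z_\rho$. So recovery of $\Xn$ fails if there is a sequence $z$ with
\begin{equation}\label{eq:fail}
z_k=y_k\ \text{ whenever }(1,k)\in\Omega,\qquad\norm z_\rho<0.9\,b .
\end{equation}

\subsection{Proof of (a)}
Use the sequence (I) and let $z=(1-f)y$. By Lemma~\ref{lem:damp}, $\norm z_\rho\le0.1$. The sequences $z$ and $y$ differ only at multiples of $g$ below $800g\ell$. The probability that none of the corresponding entries of the first row is observed is at least $e^{-1600p\ell}\ge e^{-3360p/\beta}$. This is at least $\eps$ if $c\le1/3360$, and on this event \eqref{eq:fail} holds.

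\subsection{Proof of (b)}
Use the sequence (II). Let $J=1600\ell\le3360/\beta$, so that $RJ=800g\ell$, and let $S=\{0\le j<J:(1,Rj)\in\Omega\}$. Call $S$ \emph{free} if there is no relation $\sum_{j\in S}e_jj=0$ with integers $|e_j|\le10$ that are not all zero.

In a relation with $m$ nonzero coefficients, the coefficients and the $m-1$ smallest indices determine the remaining index. Hence
\[
\Prob\{S\text{ is not free}\}\le\sum_{m\ge1}20^m\binom J{m-1}p^m\le20p\,e^{20pJ}\le20c\,\beta^{1-67200c}\log\frac1\beta\le\frac12
\]
if $c$ is a small enough absolute constant.

Suppose that $S$ is free. For $j\in S$ write $y_{Rj}=e^{\im\phi_j}$, and define
\[
d\lambda'(\theta)=\frac{10}9\prod_{j\in S}\Phi_{10}(Rj\theta-\phi_j)\,\frac{d\theta}{2\pi}.
\]
This measure is nonnegative. Expand the product. By freeness, only the constant terms contribute to its mass, so $\norm{\lambda'}=10/9$. For $j\in S$, the only term that contributes to $\hat\lambda'_{Rj}$ has frequency $-Rj$ in the $j$th factor and zero in the others. So $\hat\lambda'_{Rj}=\frac{10}9\cdot\frac9{10}e^{\im\phi_j}=y_{Rj}$. If $R\nmid k$, then $\hat\lambda'_k=0=y_k$.

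Since $f$ vanishes from $RJ$ onwards, $z=f\hat\lambda'+(1-f)y$ agrees with $y$ at every observed index of the first row. By Lemma~\ref{lem:damp},
\[
\norm z_\rho\le\frac{10}9+0.1\sqrt2<0.9\sqrt2 .
\]
Thus \eqref{eq:fail} holds with probability at least $1/2$.

\subsection{Proof of (c)}
Choose $\xi\in\{1,2\}^{d\times r}$ uniformly at random and put $X^\natural_{l,k}=\xi_{l,\,k\bmod r}$. The rows of $\bo F\Xn$ have period $r$, so the row and column spaces of every block consist of vectors of period $r$. The ranks are therefore at most $r$, and \eqref{eq:inc} holds with $1/\lfloor n_1/r\rfloor\le4r/n\le\beta$.

Each of the $dr$ values of $\xi$ occupies at most $2n/r$ entries, and these sets of entries are disjoint. If $c\le1/4$, the probability that one of the sets is entirely unobserved is at least
\[
1-\exp(-dr\,e^{-4pn/r})\ge1-1/e .
\]
For such an $\Omega$, any method fails with probability at least $1/2$ over $\xi$. Hence for some fixed $\xi$ it fails with probability at least $(1-1/e)/2>1/4$.\qed

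\begin{thebibliography}{99}\small
\bibitem{cgw} J.~Chen, W.~Gao and K.~Wei. Exact matrix completion based on low rank Hankel structure in the Fourier domain. arXiv:1910.02576, 2019.
\bibitem{yan} H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu and B.~Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894, 2026.
\bibitem{peller} V.~V.~Peller. \emph{Hankel Operators and Their Applications}. Springer, 2003.
\bibitem{cc} Y.~Chen and Y.~Chi. Robust spectral compressed sensing via structured matrix completion. \emph{IEEE Trans. Inform. Theory} 60, 2014.
\bibitem{ye} J.~C.~Ye, J.~M.~Kim, K.~H.~Jin and K.~Lee. Compressive sampling using annihilating filter-based low-rank interpolation. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{cqxy} J.-F.~Cai, X.~Qu, W.~Xu and G.-B.~Ye. Robust recovery of complex exponential signals from random Gaussian projections via low rank Hankel matrix reconstruction. \emph{Appl. Comput. Harmon. Anal.} 41, 2016.
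\bibitem{tang} G.~Tang, B.~N.~Bhaskar, P.~Shah and B.~Recht. Compressed sensing off the grid. \emph{IEEE Trans. Inform. Theory} 59, 2013.
\bibitem{cr} E.~J.~Cand\`es and B.~Recht. Exact matrix completion via convex optimization. \emph{Found. Comput. Math.} 9, 2009.
\bibitem{ct} E.~J.~Cand\`es and T.~Tao. The power of convex relaxation: near-optimal matrix completion. \emph{IEEE Trans. Inform. Theory} 56, 2010.
\bibitem{gross} D.~Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{chen} Y.~Chen. Incoherence-optimal matrix completion. \emph{IEEE Trans. Inform. Theory} 61, 2015.
\bibitem{dc} L.~Ding and Y.~Chen. Leave-one-out approach for matrix completion: primal and dual analysis. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem{hariri} E.~Hariri. Optimal matrix completion. arXiv:2611.40571, 2026.
\bibitem{cbsw} Y.~Chen, S.~Bhojanapalli, S.~Sanghavi and R.~Ward. Completing any low-rank matrix, provably. \emph{J. Mach. Learn. Res.} 16, 2015.
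\bibitem{kw} F.~Krahmer and R.~Ward. Stable and robust sampling strategies for compressive imaging. \emph{IEEE Trans. Image Process.} 23, 2014.
\bibitem{tropp} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{mackey} L.~Mackey, M.~I.~Jordan, R.~Y.~Chen, B.~Farrell and J.~A.~Tropp. Matrix concentration inequalities via the method of exchangeable pairs. \emph{Ann. Probab.} 42, 2014.
\bibitem{od} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{za} Z.~Zhang and S.~Aeron. Exact tensor completion using t-SVD. \emph{IEEE Trans. Signal Process.} 65, 2017.
\bibitem{kv} J.~H.~Kim and V.~H.~Vu. Concentration of multivariate polynomials and its applications. \emph{Combinatorica} 20, 2000.
\bibitem{rudin} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.
\bibitem{crt} E.~J.~Cand\`es, J.~Romberg and T.~Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. \emph{IEEE Trans. Inform. Theory} 52, 2006.
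\end{thebibliography}
\end{document}
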